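\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Fb}{\overline{\mathbb F}}
\newcommand{\bG}{\mathbf G}\newcommand{\bM}{\mathbf M}
\newcommand{\bT}{\mathbf T}\newcommand{\bB}{\mathbf B}
\newcommand{\bK}{\mathbf K}\newcommand{\bY}{\mathbf Y}
\newcommand{\bH}{\mathbf H}
\newcommand{\fg}{\mathfrak g}\newcommand{\fm}{\mathfrak m}
\newcommand{\fk}{\mathfrak k}\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title[Detecting chains and subgroup lattices]{Detecting chains and the homology of subgroup lattices of simple groups}
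\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple Chevalley group over $\F_{p^f}$ whose type is not $A_n$ ($n\ge3$), $B_3$, $D_n$ ($n$ odd) or $E_6$. We show that the subgroup lattice of $G$ is not contractible once $p$ is large in terms of the type. If $f$ has $k$ distinct prime divisors, then there is a large homology group in dimension $k+1$, $k+2$ or $k+3$, according to the type. The proof does not use the classification of finite simple groups.

Our main tool is a substitute for a chain of modular elements. It gives a map from the lattice to a sphere, and a dimension count gives cycles on which this map has nonzero degree.
\end{abstract}
\maketitle

\section{Introduction}

We ask when the subgroup lattice $L(G)$ of a finite group has a contractible order complex. For solvable $G$ the answer is due to Kratzer and Th\'evenaz \cite{KT,Th}. The complex is a bouquet of spheres indexed by the chains of complements to a chief series, so it is contractible exactly when there is no such chain.

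Hersh and Shareshian \cite{HS} and Woodroofe \cite{Wo} extended part of this picture to all groups. They treat a chief series as a chain of modular elements, and bound the connectivity and depth of $L(G)$ from below. These are vanishing theorems, and the last result of \cite{Wo} must allow for $L(G)$ being contractible. Producing homology is a different problem. Its basic case is the one where the chief series carries no information.

\begin{question}\label{q}
Is $L(G)$ non-contractible for every nonabelian finite simple group $G$?
\end{question}

The analogous statement for the coset poset is a theorem of Shareshian and Woodroofe \cite{SW}. For the poset of $p$-subgroups it is a case of Quillen's conjecture, of which a proof has been announced in \cite{OA}. A positive answer would also strengthen the theorem of Costantini and Zacher \cite{CZ} that $L(G)$ is complemented for simple $G$, because non-complemented lattices are contractible \cite{Bj81}.

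Two standard methods are of little help here. Every proper nontrivial subgroup of a simple group has a contractible fixed set in $|L(G)|$, so fixed point theory for these subgroups gives no obstruction. Moreover the reduced Euler characteristic can vanish: $L(\PSL_2(7))$ is homotopy equivalent to a bouquet of $48$ circles and $48$ two-spheres \cite{KL}. The question is also sensitive to small changes in the group. Pierro \cite{Pi} showed that $L(\PGL_2(p^{2^n}))$ is contractible for $p$ odd and $n\ge1$.

The closest earlier results are those of Shareshian on minimal simple groups \cite{Sh01} and on symmetric and alternating groups \cite{Sh03}, and of Kramarev and Lokutsievskiy \cite{KL} on $\PSL_2(7)$ and certain Suzuki groups. We prove the following.

\begin{thm}\label{main}
Let $\Phi$ be one of the root systems below, with $s$ as shown.
\[
\begin{array}{l|c}
\Phi & s\\ \hline
A_1 & 0\\
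A_2,\ B_n\ (n\ge2,\ n\ne3),\ C_n\ (n\ge3),\ G_2,\ F_4,\ E_7,\ E_8 & 1\\
D_n\ (n\ge4\text{ even}) & 2
\end{array}
\]
There is a number $p_0(\Phi)$ with the following property. Let $p\ge p_0(\Phi)$ be prime, let $f\ge1$, and let $G$ be the simple Chevalley group of type $\Phi$ over $\F_{p^f}$. Let $\ell_1,\dots,\ell_k$ be the distinct primes dividing $f$, and put $q_0=p^{f/(\ell_1\cdots\ell_k)}$. Then over any field of coefficients
\[
\dim\tilde H_{k+s+1}(L(G))\ \ge\ \frac{|G|}{3q_0}.
\]
In particular, $L(G)$ is not contractible.
\end{thm}

For instance, the second Betti number of $L(E_8(p))$ is at least $|E_8(p)|/3p$ for all large primes $p$. By varying $f$, one finds homology in arbitrarily high dimensions within each type. The theorem also has an equivariant consequence.

\begin{cor}\label{free}
Let $G$ be as in Theorem \ref{main}. Let $E$ be a $G$-CW complex with no $G$-fixed point, in which every proper subgroup has a contractible fixed set. Then $E$ contains a free orbit.
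\end{cor}

Theorem \ref{main} is only a partial answer to Question \ref{q}. It omits four families of root systems, the twisted groups and small characteristics, and we do not compute $p_0(\Phi)$.

\smallskip
The main tool is what we call a detecting chain. It plays the role of the chief series, but its terms need not be modular. It gives a cocycle on the whole lattice, even though most subgroups of $G$ are never identified. We pair this cocycle with combinations of conjugates of a single ball, whose boundaries can be made to cancel by a dimension count. For Chevalley groups the chain runs through an algebraic subgroup $\PGL_2$ with very few overgroups.

\medskip
Section \ref{sec:bg} collects the results that we quote. Section \ref{sec:det} introduces detecting chains and proves a homology criterion valid for any finite group. Section \ref{sec:A1} constructs the subgroup $\PGL_2$. Section \ref{sec:app} combines these to prove Theorem \ref{main} and Corollary \ref{free}.

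\section{Notation and background}\label{sec:bg}

We refer to \cite{Wa} for poset topology, and to \cite[Chapters 1 and 2]{GLS} for groups of Lie type.

\subsection{Posets and topology}
The faces of $|L(G)|$ are the chains of proper nontrivial subgroups of $G$. We orient each face in increasing order. Homology is reduced, with coefficients in a fixed field $\Bbbk$. The group $G$ acts by conjugation, and we write ${}^gH=gHg^{-1}$. We also write $[r]=\{1,\dots,r\}$.

\subsection{Chevalley groups}
Let $\bG$ be the split adjoint group over $\mathbb Z$ with root system $\Phi$. Let $\fg$ be its Lie algebra and $N$ the number of positive roots. Let $p>3$, let $\Fb$ be an algebraic closure of $\F_p$, and let $\sigma$ be the standard $p$-power Frobenius map of $\bG$ over $\Fb$.

For $q=p^f$, the simple Chevalley group $G$ is the subgroup of $\bG(\F_q)$ generated by its $p$-elements. It is normal, and its index is at most $4$ for the types in Theorem \ref{main}. Its Sylow $p$-subgroups have order $q^N$.

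Since $p>3$, every Frobenius map $F$ of $\bG$ has the form $\alpha\circ\sigma^e$, with $e\ge1$ and $\alpha$ an automorphism of the algebraic group. The Sylow $p$-subgroups of $\bG^F$ then have order $p^{eN}$, and lie in the derived subgroup $(\bG^F)'$.

\subsection{Finite subgroups}
We use three known results, none of which depends on the classification of finite simple groups.

\begin{thm}[Dickson \cite{Di}]\label{dickson}
Let $p\ge7$ and let $q$ be a power of $p$. Suppose that $J\le\PGL_2(q)$ has order divisible by $p$ and fixes no point of the projective line. Then $J$ is conjugate in $\PGL_2(q)$ to $\PSL_2(q')$ or $\PGL_2(q')$, for some subfield $\F_{q'}$ of $\F_q$.
\end{thm}

\begin{thm}[Larsen and Pink {\cite[Theorems 0.5 and 0.6]{LP}}]\label{LP}
There is a finite-dimensional representation $R$ of $\bG$ over $\mathbb Z$ with the following property, for every prime $p$. Let $H$ be a finite subgroup of $\bG(\Fb)$ such that every $H$-invariant subspace of $R\otimes\Fb$ is $\bG$-invariant. Then $(\bG^F)'\le H\le\bG^F$ for some Frobenius map $F$.
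\end{thm}

Adding a direct summand to $R$ preserves this property. We fix an $R$ that has $\fg$ as a direct summand.

\begin{lem}[Tits, see {\cite[(1.6)]{Se}}]\label{tits}
A proper subgroup of $G$ that contains a Sylow $p$-subgroup lies in a proper parabolic subgroup.
\end{lem}

\subsection{The principal $\PGL_2$}
The principal three-dimensional subalgebra \cite{Ko} is the Lie algebra of a subgroup $\PGL_2$ of $\bG$ defined over $\mathbb Q$. Its diagonal torus lies in the standard maximal torus, and all simple roots restrict to the same isomorphism on it. Its upper triangular nilpotents are spanned by the sum of the simple root vectors.

\begin{thm}[Dynkin \cite{Dy}]\label{dynkin}
Over $\mathbb C$, the principal $\mathfrak{sl}_2$ is a maximal subalgebra in types $A_2$, $B_n$ $(n\ge2$, $n\ne3)$, $C_n$ $(n\ge3)$, $G_2$, $F_4$, $E_7$ and $E_8$. In type $B_3$, the only subalgebra strictly between it and $\fg$ is simple of type $G_2$.
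\end{thm}

\section{Detecting chains}\label{sec:det}

In this section $G$ is any finite group. Fix a chain of subgroups
\[
1=N_0<N_1<\dots<N_r=G,\qquad r\ge3,
\]
and for $H\le G$ put
\[
\pi(H)=\{i\in[r]: H\cap N_i\not\le N_{i-1}\}.
\]
The map $\pi$ preserves inclusion, and $\pi(H)$ is empty only for $H=1$. If $\pi(H)\subseteq[j]$, then $H\le N_j$. When the $N_i$ are normal, $\pi(H)$ is the set of labels that the modular labeling of \cite{Wo} puts on a maximal chain of $[1,H]$. We replace normality by a different requirement.

\begin{defn}
The chain is \emph{detecting} if $G$ is the only subgroup $H$ with $\pi(H)=[r]$.
\end{defn}

Every maximal chain is detecting, since $\pi(H)=[r]$ then gives $N_i\le H$ by induction on $i$.

For a detecting chain, $\pi$ maps $|L(G)|$ simplicially to the order complex of the Boolean lattice on $[r]$, which is an $(r-2)$-sphere. Define an $(r-2)$-cochain on $|L(G)|$ by
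\[
\theta(H_1<\dots<H_{r-1})=
\begin{cases}1&\text{if }\pi(H_j)=[j]\text{ for all }j,\\0&\text{otherwise.}\end{cases}
\]
This is the pullback of a top-dimensional cochain on the sphere, so it is a cocycle.

Our cycles start from a familiar construction with independent sets; compare \cite{Bj82}. Suppose that $X_1,\dots,X_n$ generate $G$ and that no $n-1$ of them do. Put $K_I=\langle X_i:i\in I\rangle$. If $i\notin I$, then $K_I<K_{I\cup\{i\}}$, as otherwise $X_i$ would be redundant. Hence
\begin{equation}\label{eq:z}
z(X_1,\dots,X_n)=\sum_{w\in S_n}\operatorname{sgn}(w)\,
\bigl(K_{w[1]}<K_{w[2]}<\dots<K_{w[n-1]}\bigr)
\end{equation}
is an $(n-2)$-cycle of $|L(G)|$.

\begin{lem}\label{easy}
Suppose that the chain is detecting, and that $X_i\le N_i$ and $X_i\not\le N_{i-1}$ for $1\le i\le r$. If no $r-1$ of the $X_i$ generate $G$, then $\tilde H_{r-2}(L(G))\ne0$.
\end{lem}
\begin{proof}
We have $\pi(K_{[j]})=[j]$ for all $j$, so in particular $K_{[r]}=G$. Moreover $K_I\le N_j$ only if $I\subseteq[j]$. Thus $\theta$ is nonzero on exactly one term of $z(X_1,\dots,X_r)$.
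\end{proof}

\begin{example}
Two easy cases illustrate the lemma. For the alternating group of degree $n\ge5$, use the maximal chain of alternating groups of degrees $2,3,\dots,n$, and the subgroups $\langle(1\,2\,i)\rangle$ for $3\le i\le n$.

Next let $G$ have type $A_l$, $D_l$, $E_6$ or $E_7$ over $\F_2$, with rank $l\ge2$. Order the simple roots so that $\alpha_1,\dots,\alpha_j$ always span an irreducible system in whose highest root $\alpha_j$ has coefficient $1$. Let $L_j$ be the corresponding subgroup, with $L_0=1$. The parabolic subgroup $Q_jL_{j-1}$ is maximal in $L_j$, and $Q_j$ is an irreducible $L_{j-1}$-module. So these subgroups form a maximal chain of length $2l$. Taking the root subgroups for $\alpha_1,-\alpha_1,\alpha_2,-\alpha_2,\dots$ as the $X_i$ gives $\tilde H_{2l-2}(L(G))\ne0$.
\end{example}

Over larger fields we will not be able to make the first subgroup irredundant. The next theorem removes that requirement, provided the other subgroups are large.

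\begin{thm}\label{crit}
Suppose that the chain is detecting, and put $A=N_1$. Let $X_2,\dots,X_r$ be subgroups such that
\begin{enumerate}
\item $A\le X_i\le N_i$ and $X_i\not\le N_{i-1}$ for each $i$, and
\item no $r-2$ of them generate $G$.
\end{enumerate}
Let $m$ be the number of cosets $gA$ in $N_G(A)$ for which there are $i\ne j$ with ${}^gX_i\le N_2$ and ${}^gX_j\le N_3$. Then
\[
\dim\tilde H_{r-2}(L(G))\ \ge\ |G:A|\left(\frac1m-\sum_{i=2}^r\frac1{|X_i:A|}\right).
\]
\end{thm}
\begin{proof}
By (1) we have $\pi(\langle X_2,\dots,X_j\rangle)=[j]$ for $2\le j\le r$, so the $X_i$ generate $G$. Let $z=z(X_2,\dots,X_r)$ be the cycle \eqref{eq:z}. All its vertices properly contain $A$. Let $C$ be obtained by adding $A$ at the bottom of each term of $z$. Then $C$ is an $(r-2)$-chain fixed by $A$, and $\partial C=z$.

\smallskip
\noindent\emph{Cycles.} Write $z=z_2+\dots+z_r$, where $z_i$ consists of the terms with least vertex $X_i$. Every vertex of $z_i$ contains $X_i$, so $X_i$ fixes $z_i$.

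Give the space of functions $G/A\to\Bbbk$ its standard bilinear form. Let $W$ be spanned by the indicator functions of the sets $gX_i/A$, for all $g$ and $i$. Then $\dim W\le\sum_i|G:X_i|$. For $c\in W^\perp$ put
\[
C(c)=\sum_{gA}c(gA)\,gC .
\]
Its boundary is $\sum_i\sum_{gA}c(gA)\,gz_i$. The chain $gz_i$ depends only on the coset $gX_i$, and $c$ sums to zero on each $gX_i/A$. Hence $C(c)$ is a cycle.

\smallskip
\noindent\emph{Cocycles.} Define $D(gA)=\theta(gC)$. As in Lemma \ref{easy}, $\theta$ is nonzero on exactly one term of $C$, so $D\ne0$. If $D(gA)\ne0$, then some term $H_1<\dots<H_{r-1}$ of $gC$ has $H_t\le N_t$ for all $t$. It follows that ${}^gA=A$, and that ${}^gX_i\le N_2$ and ${}^gX_j\le N_3$ for some $i\ne j$. (When $r=3$ the last condition is automatic.) Thus the support of $D$ has at most $m$ points.

Let $Y$ be the span of the left translates of $D$. Their supports cover $G/A$. Choose translates one at a time, each covering a point missed by the earlier ones, until every point is covered. The chosen functions are linearly independent, so $\dim Y\ge|G:A|/m$.

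\smallskip
\noindent\emph{The pairing.} For $h\in G$, the cocycle $h\theta$ takes the value $\langle hD,c\rangle$ on $C(c)$. So the pairing between $Y$ and $W^\perp$ factors through $\tilde H_{r-2}(L(G))$. Its rank is
\[
\dim Y-\dim(Y\cap W)\ \ge\ \dim Y-\dim W. \qedhere
\]
\end{proof}

\section{A subgroup $\PGL_2$ with few overgroups}\label{sec:A1}

From now on $\Phi$ and $s$ are as in Theorem \ref{main}. Given a subgroup $\bM$ of $\bG$ identified with $\PGL_2$, we write $\fm$ for its Lie algebra, $\bT$ for its diagonal torus, and $\bB^+,\bB^-$ for its triangular subgroups.

\begin{lem}\label{char0}
There are closed subgroups $\bM=\bK_0<\dots<\bK_s=\bG$ defined over $\mathbb Q$, with $\bM\cong\PGL_2$, and one-dimensional $\mathbb Q$-split tori $\bY_1,\dots,\bY_s$, such that the following hold over $\mathbb C$.
\begin{enumerate}
\item The stabilizer of $\fm$ in $\bG$ is $\bM$.
\item If a closed subgroup $\bH\ge\bM$ has $\bH\cap\bK_i\not\le\bK_{i-1}$ for all $i\in[s]$, then $\bH=\bG$.
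\item Each $\bY_i$ centralizes $\bT$, lies in $\bK_i$, and meets $\bK_{i-1}$ trivially.
\item For each $i\in[s]$, some proper nonzero subspace of $\fg$ is invariant under $\bM$ and under all $\bY_j$ with $j\ne i$.
\end{enumerate}
\end{lem}
\begin{proof}
For $s=0$ take $\bM=\bG$. Since every automorphism of $\PGL_2$ is inner, (1) follows in the other cases once $\bM$ has trivial centralizer.

\smallskip
\noindent\emph{The case $s=1$.} Let $\bM$ be the principal $\PGL_2$. An element centralizing $\bM$ centralizes the regular torus $\bT$, so it lies in the standard maximal torus. It also fixes the sum of the simple root vectors, so it is trivial. This proves (1).

By (1), a closed subgroup properly containing $\bM$ has a Lie algebra properly containing $\fm$. Theorem \ref{dynkin} then gives (2).

Let $\bY_1$ be the image of a fundamental coweight. An element of $\bY_1\cap\bM$ centralizes $\bT$, so it lies in $\bT$, and all simple roots agree on it. One of the simple roots is trivial on $\bY_1$, so the element is trivial. This proves (3). For (4) use the subspace $\fm$.

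\smallskip
\noindent\emph{The case $s=2$.} Here $\Phi=D_n$ with $n$ even. Let $U$ and $U'$ be the irreducible representations of $\mathrm{SL}_2$ of dimensions $2$ and $n$. Both are symplectic, so $V=U\otimes U'$ carries a split orthogonal form, and we may take $\bG=\mathrm{PSO}(V)$. Let $\bM$ be the image of $\mathrm{SL}_2$ acting diagonally. Then $V=V_1\perp V_2$, where $V_1$ and $V_2$ are irreducible of dimensions $n+1$ and $n-1$. Let $\bK_1$ be the stabilizer of $V_1$. Its Lie algebra is $\fk=\so(V_1)\oplus\so(V_2)$.

An element of $\mathrm{SO}(V)$ whose image centralizes $\bM$ commutes with the connected group $\mathrm{SL}_2$. It therefore acts by a sign on each $V_i$. Both dimensions are odd, so the signs agree. This proves (1).

For (2), let $\fh$ be the Lie algebra of $\bH$, and let $\fl=\fh\cap\fk$. By (1), $\fl$ properly contains $\fm$. Let $\fm_i\le\fl_i$ be the projections of $\fm\le\fl$ to $\so(V_i)$. By Theorem \ref{dynkin}, each $\fl_i$ is simple: it is $\fm_i$, or $\so(V_i)$, or of type $G_2$ with $\dim V_i=7$.

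If $\fl$ met both $\so(V_i)$ trivially, then $\fl\cong\fl_1\cong\fl_2$. The two lists of possibilities have only $\mathfrak{sl}_2$ in common, so we would have $\fl=\fm$. Hence some $\fl\cap\so(V_i)$ is a nonzero ideal of $\fl_i$, and so equals $\fl_i$. It follows that $\fh$ contains $\fm_1\oplus\fm_2$.

Now $\fg=\fk\oplus(V_1\otimes V_2)$. The second summand is an irreducible module for $\fm_1\oplus\fm_2$ that does not occur in $\fk$, and it generates the simple Lie algebra $\fg$. So either $\fh=\fg$ or $\fh\le\fk$. In the latter case $V_1$ and $V_2$ are the only proper nonzero $\fh$-submodules of $V$. They have different dimensions, so $\bH\le\bK_1$, contrary to hypothesis. This proves (2).

Let $\bY_1$ act on $V_1$ as $\bT$ does, and trivially on $V_2$. It meets $\bM$ trivially, because $\bM$ acts faithfully on the projective space of $V_2$. Let $\bY_2$ be the image of the torus $\{\operatorname{diag}(t,t^{-1})\otimes1\}$. Both tori centralize $\bT$. An element of $\bY_2\cap\bK_1$ preserves the weight lines of $V_1$. The second highest of these is spanned by $u_1\otimes u_2'+u_2\otimes u_1'$, for suitable weight bases of $U$ and $U'$. This forces $t=t^{-1}$, and (3) follows.

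For (4), use the Lie algebra of $\mathrm{Sp}(U)\times\mathrm{Sp}(U')$ when $i=1$, and $\fk$ when $i=2$.
\end{proof}

These subgroups extend to smooth closed subgroup schemes over some $\mathbb Z[1/n_0]$, so they can be reduced modulo large primes. We keep the same names for the reductions. For a power $q'$ of $p$, the symbols $\PSL_2(q')$ and $\PGL_2(q')$ now denote the standard subgroups of $\bM$.

\begin{lem}\label{charp}
For all sufficiently large $p$ the following hold over $\Fb$.
\begin{enumerate}
\item[(a)] Parts (1), (3) and (4) of Lemma \ref{char0} hold. Part (2) holds whenever $\bH$ is the stabilizer of a subspace of $R\otimes\Fb$.
\item[(b)] The linear span of $\PSL_2(p)$ in $\operatorname{End}(R\otimes\Fb)$ contains the image of $\bM$.
\item[(c)] For every $f$, the group $G$ acts irreducibly on $\fg$.
\end{enumerate}
\end{lem}
\begin{proof}
The assertions in (a), and the irreducibility of $\bG$ on $\fg$, are finitely many first-order statements about an algebraically closed field. They hold in characteristic zero, hence in all sufficiently large characteristics.

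Let $x(t)$ be a root subgroup of $\bM$ or of $\bG$, with its standard parametrization. Its matrix entries on $R$ are polynomials in $t$ whose degree is bounded independently of $p$. When $p$ exceeds this bound, interpolation expresses every $x(t)$ as a linear combination of the $x(a)$ with $a\in\F_p$. The linear span of a group is an algebra, and $\bM$ and $\bG$ are generated by their root subgroups. Parts (b) and (c) follow.
\end{proof}

\section{Applications to the subgroup lattice}\label{sec:app}

Take $p_0(\Phi)\ge73$ large enough for Lemma \ref{charp}. Let $p$, $f$, $G$, $\ell_j$ and $q_0$ be as in Theorem \ref{main}. Put $q=p^f$ and $q_j=q_0^{\ell_1\cdots\ell_j}$, so that $q_k=q$. For a closed subgroup $\bH$ defined over $\F_p$ and a subfield $\F_{q'}$ of $\F_q$, write
\[
\bH[q']=\bH(\F_{q'})\cap G .
\]
Since $G$ contains all $p$-elements of $\bG(\F_q)$, we have $\PSL_2(q')\le\bM[q']\le\PGL_2(q')$. In particular $(q'-1)/2\le|\bT[q']|\le q'-1$.

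Put $r=k+s+3$ and $A=\bT[q_0]$. We will apply Theorem \ref{crit} to the following subgroups, where $j\in[k]$ and $i\in[s]$.
\[
\begin{array}{c|c|c}
t & N_t & X_t\\ \hline
1 & A & \\
2 & \bB^+[q_0] & \bB^+[q_0]\\
3 & \bM[q_0] & \bB^-[q_0]\\
3+j & \bM[q_j] & \bT[q_0^{\ell_j}]\\
3+k+i & \bK_i[q] & A\cdot\bY_i[q_0]
\end{array}
\]
Note that $N_r=G$.

\subsection{The generating subgroups}

\begin{lem}\label{gens}
The subgroups $X_t$ satisfy conditions (1) and (2) of Theorem \ref{crit}, and $\sum_t|X_t:A|^{-1}\le1/6$.
\end{lem}
\begin{proof}
Clearly $A\le X_t\le N_t$. The indices satisfy
\[
|X_2:A|=|X_3:A|=q_0,\qquad
|X_{3+j}:A|\ge\frac{q_0^{\ell_j-1}}2,\qquad
|X_{3+k+i}:A|\ge\frac{q_0-1}4 .
\]
The last bound holds because $\bY_i$ meets $\bM$ trivially and $G$ has index at most $4$ in $\bG(\F_q)$. The reciprocals sum to at most $12/(q_0-1)\le1/6$.

In each case $X_t\cap N_{t-1}=A$. This is clear for $t=2,3$. For $t=3+j$ it holds because $\F_{q_0^{\ell_j}}\cap\F_{q_{j-1}}=\F_{q_0}$. For $t=3+k+i$ it holds because $A\le\bK_{i-1}$ and $\bY_i\cap\bK_{i-1}=1$. Condition (1) follows.

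For (2), omit one of the $X_t$. If $t=3$, then the remaining subgroups lie in $\bB^+$ or centralize $\bT$. They stabilize the sum of the positive weight spaces of $\bT$ on $\fg$, so they generate a proper subgroup by Lemma \ref{charp}(c). The case $t=2$ is symmetric.

If $t=3+j$, then the remaining subgroups lie in $\bG(\F_{q^{1/\ell_j}})$. This group has smaller Sylow $p$-subgroups than $G$.

If $t=3+k+i$, then they stabilize the subspace provided by Lemma \ref{char0}(4), and Lemma \ref{charp}(c) applies again.
\end{proof}

\begin{lem}\label{two}
The number $m$ in Theorem \ref{crit} is at most $2$.
\end{lem}
\begin{proof}
Since $|A|\ge3$, the centralizer of $A$ in $\bM$ is $\bT$, and this has index $2$ in the normalizer of $A$ in $\bM$. Thus $C_{N_3}(A)=A$ and $|N_{N_3}(A):A|\le2$. It suffices to show that each $g$ counted by $m$ lies in $N_3$.

For $t\ge4$, the group ${}^gX_t$ is abelian and properly contains $A$. So it cannot lie in $N_3$. Therefore ${}^gX_2$ and ${}^gX_3$ both lie in $N_3$. The group $\langle X_2,X_3\rangle$ contains $\PSL_2(q_0)$, which is perfect and is the derived subgroup of $N_3$. Hence $g$ normalizes $\PSL_2(q_0)$.

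It follows that $\Ad(g)\fm$ is invariant under $\PSL_2(p)$. By Lemma \ref{charp}(b) it is invariant under $\bM$. Its stabilizer is ${}^g\bM$, so $\bM={}^g\bM$. Then $g$ stabilizes $\fm$, and so $g\in\bM$.

Finally, $g$ permutes the fixed points of the Sylow $p$-subgroups of $\PSL_2(q_0)$. These points form the projective line over $\F_{q_0}$, so $g\in\PGL_2(q_0)\cap G=N_3$.
\end{proof}

\subsection{The chain is detecting}

\begin{lem}\label{detects}
If $H\le G$ and $\pi(H)=[r]$, then $H=G$.
\end{lem}
\begin{proof}
\emph{Step 1: we may assume $\PSL_2(p)\le H$.} As $1,2\in\pi(H)$, the group $H$ contains a nontrivial element of $\bT$ and an element of $\bB^+\setminus\bT$. Their commutator is a nontrivial unipotent element of $\bB^+$. Its only fixed point on the projective line is the point fixed by $\bB^+$.

As $3\in\pi(H)$, the group $H\cap N_3$ moves that point. By Theorem \ref{dickson}, some conjugate of $H$ under $\PGL_2(q_0)$ contains $\PSL_2(p)$. The group $\PGL_2(q_0)$ normalizes $N_t$ for every $t\ge3$. After replacing $H$ by this conjugate we therefore still have $\{4,\dots,r\}\subseteq\pi(H)$, which is all we use below.

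\smallskip
\noindent\emph{Step 2: $\PSL_2(q)\le H$.} Let $J=H\cap\bM$. By Theorem \ref{dickson}, $J$ is conjugate to $\PSL_2(p^a)$ or $\PGL_2(p^a)$ for some $a$ dividing $f$. The fixed points of its Sylow $p$-subgroups form a translate of the projective line over $\F_{p^a}$. This translate contains $0$, $1$ and $\infty$, because $J\ge\PSL_2(p)$. So it is the standard subline, and
\[
\PSL_2(p^a)\le J\le\PGL_2(p^a).
\]
Since $3+j\in\pi(H)$, the field $\F_{p^a}\cap\F_{q_j}$ is not contained in $\F_{q_{j-1}}$. Hence $a$ is divisible by the full power of $\ell_j$ dividing $f$. This holds for every $j$, so $a=f$. If $s=0$, the proof is complete.

\smallskip
\noindent\emph{Step 3: $H$ is of Lie type $\Phi$.} Let $\bH$ be the stabilizer in $\bG$ of an $H$-invariant subspace of $R\otimes\Fb$. By Lemma \ref{charp}(b), $\bH$ contains $\bM$. Since $3+k+i\in\pi(H)$, we have $\bH\cap\bK_i\not\le\bK_{i-1}$ for each $i$. Lemma \ref{charp}(a) gives $\bH=\bG$.

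Thus every $H$-invariant subspace is $\bG$-invariant. In particular, $H$ is irreducible on $\fg$. By Theorem \ref{LP} there is a Frobenius map $F=\alpha\circ\sigma^e$ with $(\bG^F)'\le H\le\bG^F$.

\smallskip
\noindent\emph{Step 4: $H=G$.} Both $F$ and $\sigma$ fix $\PSL_2(p)$ pointwise, so $\alpha$ does too. The differential of $\alpha$ therefore commutes with $\Ad(\PSL_2(p))$. By Lemma \ref{charp}(b) it commutes with $\Ad(\bM)$. As $\Ad$ is faithful, $\alpha$ fixes $\bM$ pointwise.

Hence $F$ and $\sigma^e$ agree on $\bM$. Since $F$ fixes $\PSL_2(q)$ pointwise, $f$ divides $e$. The Sylow $p$-subgroups of $H$ have order $p^{eN}\ge q^N$, so $H$ contains a Sylow $p$-subgroup of $G$. It lies in no proper parabolic subgroup, being irreducible on $\fg$. Lemma \ref{tits} gives $H=G$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{gens} and \ref{detects}, Theorem \ref{crit} applies, with $r-2=k+s+1$. Using Lemma \ref{two} and $|A|<q_0$, we obtain
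\[
\dim\tilde H_{k+s+1}(L(G))\ \ge\ |G:A|\left(\frac12-\frac16\right)\ \ge\ \frac{|G|}{3q_0}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{free}]
Let $X=|L(G)|$, and let $1<H<G$. If $H$ normalizes a proper nontrivial subgroup $K$, then $KH\ne G$, since $G$ is simple. The relations $K\le KH\ge H$ therefore contract $X^H$.

The stabilizer of a face of $X$ contains the least vertex of that face. It is a proper subgroup, again because $G$ is simple. So all isotropy groups of $X$ are proper and nontrivial.

Suppose that $E$ has no free orbit. Then the same is true of the isotropy groups of $E$. Proper nontrivial subgroups have contractible fixed sets in both spaces. Building maps cell by cell, we obtain $G$-maps $X\to E\to X$ and a $G$-homotopy from their composite to the identity. Since $E$ is contractible, so is $X$. This contradicts Theorem \ref{main}.
\end{proof}

\begin{rem}
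The root systems missing from Theorem \ref{main} are those for which we have not found a subgroup as in Lemma \ref{char0}. In types $A_n$ $(n\ge3)$, $B_3$, $D_n$ and $E_6$, the principal $\mathfrak{sl}_2$ has a unique minimal overalgebra, and that overalgebra is proper. The open interval above the principal $\mathfrak{sl}_2$ is then a cone. For $D_n$ with $n$ even, the two descriptions $U\otimes U'=V_1\perp V_2$ of the natural module supplied a replacement. We leave the other types open.
\end{rem}

\begin{thebibliography}{99}
\bibitem{Bj81} A. Bj\"orner, \emph{Homotopy type of posets and lattice complementation}, J. Combin. Theory Ser. A \textbf{30} (1981), 90--100.
\bibitem{Bj82} A. Bj\"orner, \emph{On the homology of geometric lattices}, Algebra Universalis \textbf{14} (1982), 107--128.
\bibitem{CZ} M. Costantini and G. Zacher, \emph{The finite simple groups have complemented subgroup lattices}, Pacific J. Math. \textbf{213} (2004), 245--251.
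\bibitem{Di} L. E. Dickson, \emph{Linear groups, with an exposition of the Galois field theory}, Teubner, 1901.
\bibitem{Dy} E. B. Dynkin, \emph{Semisimple subalgebras of semisimple Lie algebras} and \emph{Maximal subgroups of the classical groups}, Amer. Math. Soc. Transl. (2) \textbf{6} (1957), 111--244 and 245--378.
\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The classification of the finite simple groups, Number 3}, Amer. Math. Soc., 1998.
\bibitem{HS} P. Hersh and J. Shareshian, \emph{Chains of modular elements and lattice connectivity}, Order \textbf{23} (2006), 339--342.
\bibitem{Ko} B. Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. \textbf{81} (1959), 973--1032.
\bibitem{KL} I. P. Kramarev and L. V. Lokutsievskiy, \emph{Homotopy types of group lattices}, arXiv:0911.4136.
\bibitem{KT} C. Kratzer and J. Th\'evenaz, \emph{Type d'homotopie des treillis et treillis des sous-groupes d'un groupe fini}, Comment. Math. Helv. \textbf{60} (1985), 85--106.
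\bibitem{LP} M. J. Larsen and R. Pink, \emph{Finite subgroups of algebraic groups}, J. Amer. Math. Soc. \textbf{24} (2011), 1105--1158.
\bibitem{OA} OpenAI, \emph{Rational homology and Quillen's conjecture}, preprint, 2026.
\bibitem{Pi} E. Pierro, \emph{The order complex of $PGL_2(p^{2^n})$ is contractible when $p$ is odd}, arXiv:2004.05677.
\bibitem{Se} G. M. Seitz, \emph{Flag-transitive subgroups of Chevalley groups}, Ann. of Math. (2) \textbf{97} (1973), 27--56.
\bibitem{Sh01} J. Shareshian, \emph{On the shellability of the order complex of the subgroup lattice of a finite group}, Trans. Amer. Math. Soc. \textbf{353} (2001), 2689--2703.
\bibitem{Sh03} J. Shareshian, \emph{Topology of subgroup lattices of symmetric and alternating groups}, J. Combin. Theory Ser. A \textbf{104} (2003), 137--155.
\bibitem{SW} J. Shareshian and R. Woodroofe, \emph{Order complexes of coset posets of finite groups are not contractible}, Adv. Math. \textbf{291} (2016), 758--773.
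\bibitem{Th} J. Th\'evenaz, \emph{The top homology of the lattice of subgroups of a soluble group}, Discrete Math. \textbf{55} (1985), 291--303.
\bibitem{Wa} M. L. Wachs, \emph{Poset topology: tools and applications}, Geometric Combinatorics, IAS/Park City Math. Ser. 13, Amer. Math. Soc., 2007, 497--615.
\bibitem{Wo} R. Woodroofe, \emph{Chains of modular elements and shellability}, J. Combin. Theory Ser. A \textbf{119} (2012), 1315--1327.
\end{thebibliography}
\end{document}
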